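# A short proof of the simplicity of Xu's generalized Block algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu constructed two families of simple Lie algebras and one family of simple Lie superalgebras generalizing the Block algebras. We prove his three simplicity theorems by one short, self-contained argument, under weaker hypotheses. The bracket is written as a divergence. A second difference of double brackets then shows that every noncentral ideal contains the derived algebra.

## 1. Introduction

### 1.1. The algebras

Let $F$ be a field of characteristic $0$, let $\Gamma$ be an additive subgroup of $F^n$, and let $P\subseteq\{1,\dots,n\}$. Put
$$A=F[\Gamma][\,t_p:p\in P\,].$$
This is a commutative domain with a basis of *monomials* $x^\alpha t^i$, where $\alpha\in\Gamma$ and $i\in\mathbb N^P$. It has commuting derivations $\partial_1,\dots,\partial_n$ given by $\partial_px^\alpha=\alpha_px^\alpha$, $\partial_pt_p=1$, and $\partial_pt_q=0$ for $q\ne p$.

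For any $\lambda\in F^n$, not necessarily in $\Gamma$, write
$$du=(\partial_1u,\dots,\partial_nu)\in A^n,\qquad D^\lambda u=du-u\lambda,\qquad D_p^\lambda=\partial_p-\lambda_p,$$
$$Z_\lambda=\begin{cases}Fx^\lambda&\text{if }\lambda\in\Gamma,\\0&\text{otherwise,}\end{cases}\qquad
A_\lambda=\begin{cases}A&\text{if }P\neq\emptyset,\\ \operatorname{span}\{x^\alpha:\alpha\ne\lambda\}&\text{if }P=\emptyset.\end{cases}$$

Fix $\varepsilon\in F$ and $\nu\in\Gamma$. We consider two choices of vectors $\sigma,\rho\in F^n$ and of an alternating $A$-bilinear form $\omega$ on $A^n$.

**Case I** ($n=2$):
$$\sigma=(0,\varepsilon),\qquad\rho=2\sigma,\qquad\omega(\xi,\eta)=\xi_1\eta_2-\xi_2\eta_1.$$

**Case II** ($n=4$):
$$\sigma=(0,0,-\nu_3,-\nu_4),\qquad\rho=(\nu_1,\nu_2,-2\nu_3,-2\nu_4),$$
$$\omega(\xi,\eta)=x^\nu(\xi_1\eta_2-\xi_2\eta_1)+\xi_3\eta_4-\xi_4\eta_3.$$

In both cases the matrix of $\omega$ is invertible over $A$. Set $D=D^\sigma$ and
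$$[u,v]=\omega(Du,Dv).$$
We assume throughout:

> **(S)** The group $\Gamma$, the standard basis vectors $e_p$ with $p\in P$, and $\sigma$ together span $F^n$.

In particular, $\Gamma$ is infinite if $P=\emptyset$, and every $A_\lambda$ is infinite-dimensional. Products and brackets of subspaces always mean linear spans.

**Theorem A.** *In both cases $A$ is a Lie algebra with centre $Z=Z_\sigma$ and derived algebra $L=A_\rho$. Every subspace $U\subseteq A$ with $[L,U]\subseteq U$ satisfies $U\subseteq Z$ or $U\supseteq L$. The Lie algebra $L/(L\cap Z)$ is simple.*

In Case I put $\tau=(\sigma-\nu)/2$, $\kappa=\sigma+\tau$, and $u*v=\omega(Du,D^\tau v)$. On the sum $\tilde A=A_{[0]}\oplus A_{[1]}$ of an even and an odd copy of $A$, define
$$[u_{[0]},v_{[0]}]=[u,v]_{[0]},\qquad [u_{[0]},v_{[1]}]=-[v_{[1]},u_{[0]}]=(u*v)_{[1]},\qquad [u_{[1]},v_{[1]}]=(x^\nu uv)_{[0]}.$$

**Theorem B.** *$\tilde A$ is a Lie superalgebra. Its subalgebra $\tilde B=A_{[0]}\oplus[A_{[0]},A_{[1]}]$ equals $A_{[0]}\oplus(A_\kappa)_{[1]}$, so it has codimension at most $1$. The subspace $Z_{[0]}$ is central, and $\tilde C=\tilde B/Z_{[0]}$ is simple.*

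### 1.2. Recovering Xu's theorems

Xu [10] starts with an abelian group and homomorphisms $\varphi_1,\dots,\varphi_n$ that embed it in $F^n$; our $\Gamma$ is the image. His $\mathcal J_p$ is $\mathbb N$ exactly when $p\in P$, his $\alpha_0$ is $\nu$, and his condition (1.6) says $\partial_p\neq0$. Formula numbers of the form (a.b) refer to [10].

* **Xu's Theorem 1** concerns Case I with $\varepsilon=1$, where
$$[u,v]=\partial_1u\,\partial_2v-\partial_1v\,\partial_2u+u\,\partial_1v-v\,\partial_1u.$$
Condition (S) holds because $\partial_1\ne0$ and $\sigma=e_2$. His $\sigma_1,\sigma_2$ are our $\sigma,\rho$, and they "exist" when they lie in $\Gamma$.

* **Xu's Theorem 2** concerns Case II, where our bracket expands to (1.18). His (1.15) puts a nonzero point of $\Gamma$ on each coordinate axis, which gives (S). His (1.16) gives $\nu\neq0$. His $\sigma,\rho$ are ours; the misprint in (1.20) is corrected by (3.47).

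In both situations $\sigma\ne\rho$, so $Z\subseteq L$. Put $B=A/Z$. By Theorem A, $B$ is simple if $P\neq\emptyset$ or $\rho\notin\Gamma$. Otherwise $[B,B]$ is simple and $B=[B,B]\oplus F(x^\rho+Z)$. These are exactly Xu's conclusions.

* **Xu's Theorem 3** follows from Theorem B, whose brackets expand to (1.24)–(1.26). For $\varepsilon=1$, condition (S) again follows from $\partial_1\ne0$, including the case $\partial_2=0$ that he allows. For $\varepsilon=0$, his (1.6) and (1.29) imply, for each $p$, that $p\in P$ or that $\Gamma$ has a nonzero point on the $p$-th axis. So (S) holds.

### 1.3. Earlier work and what is new

The case $P=\emptyset$ of Xu's Theorem 1 is due to Block [3] and Đoković–Zhao [6]. To my knowledge, the only previous proofs of the three theorems in full are Xu's, which occupy about 140 numbered formulas. For each Lie family he chooses an element of an ideal of least degree and with fewest leading exponents. He reduces it to a monomial by case analysis, and then generates the other monomials by induction. Su [9] treats a related family by a similar reduction.

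The shortest relevant general argument I know is that of Alahmadi and Alsulami [1]. They prove that, for a simple unital Poisson algebra in characteristic $0$, the derived algebra modulo its intersection with the centre is simple. They pass to the third derived algebra of an ideal and treat solvable ideals separately. Their theorem can be applied to our Lie algebras when $\sigma\in\Gamma$, after the substitution in Section 5 and a check of Poisson simplicity. It does not apply when $\sigma\notin\Gamma$: then $A$ has zero centre, so it is not the Lie algebra of any unital Poisson algebra. The recent extension to generalized Poisson brackets by Camacho, Cao, Omirov and Tan [5] assumes that the bracket has at least three arguments.

What is new here is the proof. One identity, (5) below, handles both Lie families, all choices of $P$, and the exceptional derived algebras. There is no minimal element, no induction on degree, and no derived series. Three smaller improvements on [10] come with it:

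* Conditions (1.15) and (1.29) are weakened to (S).
* Condition (1.16) is weakened to $\alpha_0\neq0$. Condition (1.17) and the condition $\alpha_0\ne0$ in Theorem 3 are dropped.
* The super Jacobi identity, whose verification is omitted in [10], gets a short proof.

Several ingredients have known antecedents. Deriving Lie simplicity from the absence of derivation-stable ring ideals is the approach of Jordan [7] and Passman [8] to Lie algebras of derivations. The map $\delta$ below is a twisted form of the Koszul–Brylinski boundary [4]. Finite differences of products of two Lie algebra elements are used by Su [9, §3] and by Billig and Futorny [2]. No result of these papers is used in the proofs.

The Jacobi identities are verified in Section 5, independently of Sections 2–4.

## 2. The bracket as a divergence

Parts (a) and (b) of the following lemma are standard.

**Lemma.** *Let $\lambda,\mu\in F^n$.*

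(a) *$\ker D^\lambda=Z_\lambda$ and $\sum_pD^\lambda_pA=A_\lambda$.*

(b) *A nonzero ring ideal of $A$ that is stable under all $\partial_p$ equals $A$.*

(c) *The vectors $v\,Du$ with $u\in A_\lambda$ and $v\in A_\mu$ span $A^n$ over $F$.*

*Proof.* (a) On the summand $x^\alpha F[t]$ of $A$, the operator $D^\lambda_p$ is the scalar $\alpha_p-\lambda_p$ plus the locally nilpotent operator $\partial/\partial t_p$, read as $0$ if $p\notin P$. If $\alpha\ne\lambda$, some $D^\lambda_p$ is therefore bijective on this summand. If $\alpha=\lambda$, the common kernel is $Fx^\lambda$, and the sum of the images is the whole summand when $P\ne\emptyset$ and zero when $P=\emptyset$.

(b) The $\partial_p$ commute and are locally finite with eigenvalues in $F$. So the ideal contains a common eigenvector. By (a) this is a nonzero multiple of some $x^\alpha$, which is a unit.

(c) If $P\ne\emptyset$, the span is an $A$-module containing
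$$D1=-\sigma,\qquad x^{-\alpha}Dx^\alpha=\alpha-\sigma\quad(\alpha\in\Gamma),\qquad Dt_p=e_p-t_p\sigma\quad(p\in P).$$
If $P=\emptyset$, take $\alpha,\gamma\in\Gamma$ with $\alpha\neq0$. The span contains $x^{\gamma-k\alpha}Dx^{k\alpha}=x^\gamma(k\alpha-\sigma)$ for all but at most two integers $k$. Hence it contains $x^\gamma\alpha$ and $x^\gamma\sigma$. In either case (S) finishes the proof. ∎

The product rule gives $D_q^{\sigma+\mu}(v\,D^\sigma_pu)=D^\sigma_pu\,D_q^\mu v+v\,D^\sigma_qD^\sigma_pu$. The last term is symmetric in $p$ and $q$, so
$$D^\sigma_pu\,D^\mu_qv-D^\sigma_qu\,D^\mu_pv=D_q^{\sigma+\mu}(v\,D^\sigma_pu)-D_p^{\sigma+\mu}(v\,D^\sigma_qu).\tag{1}$$
Define an $F$-linear map $\delta:A^n\to A$ by
$$\delta\xi=\begin{cases}D_2^\rho\xi_1-D_1^\rho\xi_2&\text{in Case I},\\ D_2^\rho(x^\nu\xi_1)-D_1^\rho(x^\nu\xi_2)+D_4^\rho\xi_3-D_3^\rho\xi_4&\text{in Case II}.\end{cases}$$
Take $\mu=\sigma$ in (1). In Case II, note also that $x^\nu\partial_pw=D_p^\rho(x^\nu w)$ for $p=1,2$. We obtain
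$$[u,v]=\delta(v\,Du).\tag{2}$$
From here on the two cases need not be distinguished.

Put $L=A_\rho$ and $Z=Z_\sigma$. By (2) and parts (c) and (a) of the Lemma,
$$[A,A]=[L,L]=\delta(A^n)=L.\tag{3}$$
By part (c), an element $u$ is central if and only if $\omega(Du,A^n)=0$, that is, $Du=0$. So the centre is $Z$.

Finally, let $X_u$ be the derivation $X_u(f)=\omega(Du,df)$. The product rule gives
$$D(fv)=f\,Dv+v\,df,\qquad [u,fv]=f[u,v]+v\,X_u(f).\tag{4}$$
Thus the commutator of $\operatorname{ad}u$ with multiplication by $f$ is multiplication by $X_u(f)$. The Jacobi identity then gives $X_{[v,u]}=X_vX_u-X_uX_v$.

## 3. Proof of Theorem A

Let $U$ be a subspace with $[L,U]\subseteq U$ and $U\not\subseteq Z$. We show that $L\subseteq U$.

**Step 1. The ring ideal $J$ generated by all $X_u(f)$, with $u\in U$ and $f\in A$, is $A$.**

Take $u\in U\setminus Z$ and suppose $X_u=0$. Then (4) gives $[u,f]=f[u,1]$ for all $f$. Taking $f=u$ gives $[u,1]=0$, since $A$ is a domain. So $u$ is central, a contradiction. Hence $J\ne0$.

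For $v\in L$ and $u\in U$ we have
$$X_v(X_u(f))=X_{[v,u]}(f)+X_u(X_v(f))\in J,$$
so $X_vJ\subseteq J$. By part (c) of the Lemma, the vectors $Dv$ with $v\in L$ generate the $A$-module $A^n$. As the matrix of $\omega$ is invertible, each $\partial_p$ is an $A$-linear combination of these $X_v$. So $J$ is stable under all $\partial_p$, and $J=A$ by part (b).

**Step 2. Let $M\subseteq A^n$ be the $A$-submodule generated by the vectors**
$$s_u(f,g)=X_u(f)\,dg+X_u(g)\,df\qquad(u\in U,\ f,g\in A).$$
**Then $\delta M\subseteq U$.**

Fix $u,f,g$. For $a,b\in A$ put
$$\Psi(a,b)=[u,fb]\,Da-[u,b]\,D(fa).$$
By (4), $\Psi(a,b)=b\,X_u(f)\,Da-a\,[u,b]\,df$. Using (4) once more,
$$\Psi(ga,b)-\Psi(a,gb)=ab\,s_u(f,g).$$
Apply $\delta$, using (2) and the definition of $\Psi$:
$$\boxed{\;\delta\big(ab\,s_u(f,g)\big)=[fa,[u,gb]]+[ga,[u,fb]]-[fga,[u,b]]-[a,[u,fgb]].\;}\tag{5}$$
The right side lies in $U$ whenever the eight elements
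$$a,\ fa,\ ga,\ fga,\qquad b,\ fb,\ gb,\ fgb$$
lie in $L$.

If $f,g,h$ are monomials, we can factor $h=ab$ so that this holds. If $L=A$, any factorization works. Otherwise $P=\emptyset$, and we take $a=x^\gamma$ and $b=x^{-\gamma}h$. Each of the eight monomials equals $x^\rho$ for only one $\gamma$, and $\Gamma$ is infinite, so a suitable $\gamma$ exists.

Thus $\delta(h\,s_u(f,g))\in U$ for all monomials $f,g,h$, and by linearity for all $f,g,h\in A$.

**Step 3. $L\subseteq\delta M$.**

For $u\in U$ and $f,g\in A$,
$$X_u(f)^2\,dg=X_u(f)\,s_u(f,g)-\tfrac12X_u(g)\,s_u(f,f)\in M.$$
By Step 1, no maximal ideal of $A$ contains all the $X_u(f)$, so none contains all their squares. The squares therefore generate the unit ideal, and $dg\in M$ for every $g\in A$. Hence, for all $a,b\in A$,
$$2[a,b]=\delta(b\,Da-a\,Db)=\delta(b\,da-a\,db)\in\delta M.$$

Steps 2 and 3 give $L\subseteq U$. In particular, every proper ideal of $L$ lies in $Z$. The quotient $L/(L\cap Z)$ is nonzero, and it is perfect by (3). So it is simple. ∎

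## 4. Proof of Theorem B

Formula (1) with $\mu=\tau$ reads
$$u*v=D_2^\kappa(v\,D^\sigma_1u)-D_1^\kappa(v\,D^\sigma_2u).$$
Parts (c) and (a) of the Lemma therefore give
$$A*A=A_\rho*A_\kappa=A_\kappa.\tag{6}$$
This identifies $\tilde B$. The subspace $Z_{[0]}$ is central because $DZ=0$. We also have
$$A_\kappa A_\kappa=A.\tag{7}$$
This is clear if $P\ne\emptyset$. If $P=\emptyset$, write $x^\alpha=x^\gamma x^{\alpha-\gamma}$ with $\gamma\ne\kappa,\ \alpha-\kappa$. By (7), the odd part of $\tilde C$ has nonzero bracket with itself.

Let $U_{[0]}\oplus V_{[1]}$ be a graded ideal of $\tilde B$ not contained in $Z_{[0]}$. If $V\neq0$, then $U$ contains the infinite-dimensional space $x^\nu VA_\kappa$. So $U\not\subseteq Z$ whether or not $V=0$. Theorem A, (6) and (7) now give, in turn,
$$U\supseteq A_\rho,\qquad V\supseteq A_\rho*A_\kappa=A_\kappa,\qquad U\supseteq x^\nu A_\kappa A_\kappa=A.$$
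The ideal is all of $\tilde B$, so $\tilde C$ is simple. ∎

**Nongraded ideals.** Xu's proof also excludes these. This follows formally, using his observation (4.33)–(4.34). Suppose $I$ is a nonzero proper ideal of $\tilde C$, and let $\theta$ be the parity automorphism. The graded ideals $I\cap\theta I$ and $I+\theta I$ must be $0$ and $\tilde C$. So $I$ has no nonzero homogeneous element, and every odd $v$ is the odd part of some $u+v\in I$. The homogeneous element $[u,u+v]=[u,v]$ of $I$ vanishes, and then so does $[v,u+v]=[v,v]$. By polarization all brackets of odd elements vanish, contradicting (7).

## 5. The Jacobi identities

It suffices to check the identities in a larger algebra, so we may take $\Gamma=F^n$. Then $D^\lambda(x^\lambda f)=x^\lambda df$ for every $\lambda$. Put
$$\{f,g\}=x^\sigma\omega(df,dg)=\sum_{p,q}\pi_{pq}\,\partial_pf\,\partial_qg.$$
The entries of the skew matrix $\pi$ that are nonzero and above the diagonal are $\pi_{12}=x^\sigma$ in Case I, and
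$$\pi_{12}=x^{(\nu_1,\nu_2,0,0)},\qquad\pi_{34}=x^{(0,0,-\nu_3,-\nu_4)}$$
in Case II.

In $\{f,\{g,h\}\}+\{g,\{h,f\}\}+\{h,\{f,g\}\}$ the second derivatives cancel by skew-symmetry. What remains is $\sum c_{pqr}\,\partial_pf\,\partial_qg\,\partial_rh$, where
$$c_{pqr}=\sum_l(\pi_{pl}\,\partial_l\pi_{qr}+\pi_{ql}\,\partial_l\pi_{rp}+\pi_{rl}\,\partial_l\pi_{pq}).$$
This coefficient is alternating in $p,q,r$, so it vanishes in Case I. In Case II, take $p,q,r$ distinct. If $\pi_{pl}$ and $\pi_{qr}$ are both nonzero, then $\{p,l\}$ and $\{q,r\}$ are the two different pairs $\{1,2\}$ and $\{3,4\}$, so $\partial_l\pi_{qr}=0$. Again $c_{pqr}=0$.

Thus $\{\,,\}$ is a Poisson bracket. Since $[x^\sigma f,x^\sigma g]=x^\sigma\{f,g\}$, the bracket $[\,,]$ is a Lie bracket.

For $\tilde A$, put $E(f)=(x^\sigma f)_{[0]}$ and $O(f)=(x^\tau f)_{[1]}$. Since $\nu+2\tau=\sigma$,
$$[E(f),E(g)]=E(\{f,g\}),\qquad[E(f),O(g)]=O(\{f,g\}),\qquad[O(f),O(g)]=E(fg).$$
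With at most one odd argument, the super Jacobi identity is the Jacobi identity for $\{\,,\}$. With two odd arguments it is the Leibniz rule $\{f,gh\}=\{f,g\}h+g\{f,h\}$. With three it is
$$\{fg,h\}+\{gh,f\}+\{hf,g\}=0,$$
which follows from the Leibniz rule and skew-symmetry. ∎
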